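\documentclass{amsart}

\numberwithin{equation}{section}
\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rem}[thm]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Z{{\mathbb Z}}
\newcommand\C{{\mathbb C}}
\newcommand\cF{{\mathcal F}}
\newcommand\cR{{\mathcal R}}
\newcommand\ve{\varepsilon}
\newcommand\vf{\varphi}
\newcommand\tM{\widetilde M}
\DeclareMathOperator{\GL}{GL}

\begin{document}

\title[Anosov diffeomorphisms with global product structure]{The fundamental
group of an Anosov diffeomorphism with global product structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study Anosov diffeomorphisms whose stable and unstable foliations form a
global product on the universal cover, with no assumption on the rates or on
the distortion of the holonomies. We prove that such a map acts hyperbolically
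on the first homology of every finite cover. We also prove that the
fundamental group is virtually nilpotent modulo a finitely generated
characteristic subgroup $N$ with strong rigidity properties: no finite index
subgroup of $N$ has an unbounded quasimorphism or an infinite linear quotient,
and the dynamics grows subexponentially on $N$. The map is conjugate to an
infranilmanifold automorphism as soon as $N$ is trivial. This is the case
whenever the fundamental group is an iterated extension of acylindrically
hyperbolic, locally indicable, solvable or linear groups.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

The spectral theory of Anosov diffeomorphisms is available on any closed
manifold. Gou\"ezel and Liverani \cite{GL} construct Banach spaces on which
the transfer operator has a small essential spectrum, using only the local
geometry of the invariant foliations. Some hypotheses in this theory are
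global, however, and no local estimate removes them. The leading eigenvalue is
known to be simple only for transitive maps. For suspension flows, the joint
integrability of the strong foliations is known to force a roof cohomologous
to a constant only if the map has no invariant class in $H^1$, see \cite{Pl}.
Both problems would disappear with a positive answer to the question of Anosov
and Smale \cite{Sm}: is every Anosov diffeomorphism topologically conjugate to
an automorphism of an infranilmanifold?

The answer is positive in codimension one \cite{Fr,Ne}, on infranilmanifolds
\cite{Fr,Ma}, and under a pinching condition on the spectrum \cite{BM,Nk}.
Various manifolds are excluded by homological arguments \cite{Hi,GoL,Neo}. A
recurring step in the classification theorems is \emph{global product
structure}: on the universal cover, each stable leaf meets each unstable leaf
exactly once. It is not known whether this property alone is sufficient.
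Hammerlindl \cite{Ha} proved that it is if the sides of the resulting
rectangles satisfy polynomial bounds. Nekrashevych \cite{Nk} proved that it is
if the deck group is virtually nilpotent. In \cite{BM,Ha} the quantitative
hypothesis gives polynomial growth of the fundamental group, and Gromov's
theorem \cite{Gr} then applies. Without such a hypothesis the growth of the
group is not controlled at all.

In this paper we make no quantitative hypothesis, and we use instead the
polynomial growth of the \emph{leaves}, which always holds. By global product
structure, any finite configuration of stable leaves can be seen on every
unstable leaf, and by compactness it can be seen within a bounded distance. A
configuration that branches can therefore be repeated until it contradicts the
polynomial growth of the leaf. We use this twice. First, if the dynamics
stretches the word metric exponentially, a rescaled limit of that metric is
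locally compact. It leads to a Lie group, and then to a torus factor. Second,
the invariant fiber of this factor is connected and locally connected, so the
argument can be repeated inside it. Each repetition uses up a fixed amount of
entropy. The process thus stops at a subgroup on which the dynamics is
subexponential, and a third argument shows that this subgroup is very rigid.

The outcome is a structure theorem valid for all Anosov diffeomorphisms with
global product structure (Theorem \ref{thm:main}). It falls short of a full
classification in two respects. Global product structure is assumed, and we
prove that the remaining subgroup is trivial only for a large class of
fundamental groups (Corollary \ref{cor:class}). The statement on the first
homology needs no assumption on the group.

Several ingredients are borrowed. The rescaled limit is in the style of
Bestvina and Paulin \cite{Be,Pa}. The passage from a locally compact limit to
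a Lie group is as in \cite{Gr}. The deformation of paths in Section
\ref{sec:fiber} is modelled on the finite generation criterion of Bieri,
Neumann and Strebel \cite{BNS}. The choice of an extremal leaf in Section
\ref{sec:slow} is the argument that produces ground states in ergodic
optimization.

Section \ref{sec:results} contains the definitions, three main lemmas and the
results. Section \ref{sec:blocks} collects elementary facts. The three lemmas
are proved in Sections \ref{sec:slow}, \ref{sec:comp} and \ref{sec:fiber}, and
the theorem in Section \ref{sec:proof}.

\section{The setting and the results}\label{sec:results}

Let $f$ be a $C^1$ Anosov diffeomorphism of a closed connected manifold $M$,
with unstable dimension $u$. Choose an adapted metric and constants
$1<\lambda<\Lambda$ such that $f$ multiplies distances inside unstable leaves,
and $f^{-1}$ multiplies distances inside stable leaves, by a factor in
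$[\lambda,\Lambda]$. Throughout the paper $f$ has \emph{global product
structure}: in the universal cover $\tM$, every stable leaf meets every
unstable leaf in exactly one point.

After replacing $f$ by an iterate, we fix a lift $F$ with a fixed point $o$.
Let $\Pi=\pi_1(M)$ be the deck group and let $\Phi(g)=FgF^{-1}$. Let $X$ and
$Z$ be the spaces of stable and of unstable leaves of $\tM$. Then
$\tM=X\times Z$, the unstable leaves are the sets $X\times\{z\}$, and the
stable leaves are the sets $\{x\}\times Z$. Both $\Pi$ and $F$ act diagonally.
We write $o=(x_0,z_0)$.

We argue by induction on the following objects. A \emph{block} is a triple
$(\Gamma,U,S)$ such that
\begin{enumerate}
\item $\Gamma$ is a subgroup of $\Pi$ with $\Phi(\Gamma)=\Gamma$;
\item $U\subset X$ and $S\subset Z$ are closed, connected, locally path
connected, and invariant under $\Gamma$ and $F^{\pm1}$;
\item $Y:=U\times S$ contains $o$, and $Y/\Gamma$ is compact.
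\end{enumerate}
For instance $(\Pi,X,Z)$ is a block. The group of a block is finitely
generated, since it acts properly discontinuously and cocompactly on a
connected locally compact space. Fix a word length $|\cdot|$ on $\Gamma$, a
compact set $K\subset Y$ with $\Gamma K=Y$, and an equivariant map
$\gamma:Y\to\Gamma$ with $p\in\gamma(p)K$. Set
\[
D(p,q)=|\gamma(p)^{-1}\gamma(q)|,\qquad D^u_n=\sup D(F^np,F^nq),
\]
where the supremum is over the pairs of points of $Y$ at distance at most $1$
in a common unstable leaf. Define $D^s_n$ in the same way with stable leaves
and $F^{-n}$. The block is \emph{slow} if $D^u_n+D^s_n\leq e^{o(n)}$. This
property does not depend on the choices. Replacing $\Gamma$ by a
characteristic subgroup of finite index gives another block, which is slow if
and only if the first one is.

Recall that $q:\Gamma\to\R$ is a \emph{quasimorphism} if
$q(gh)-q(g)-q(h)$ is bounded. Linear representations are finite dimensional,
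over an arbitrary field.

\begin{lem}\label{lem:rigid}
Let $(\Gamma,U,S)$ be a block.
\begin{enumerate}[a)]
\item $\Phi$ has no eigenvalue of modulus one on $H_1(\Gamma,\C)$.
\item If $\sigma$ is a linear representation of $\Gamma$ and
$\sigma\circ\Phi$ is conjugate to $\sigma$, then $\sigma(\Gamma)$ is virtually
nilpotent.
\item If the block is slow, then no finite index subgroup of $\Gamma$ has an
unbounded quasimorphism or a linear representation with infinite image.
\end{enumerate}
\end{lem}

\begin{lem}\label{lem:fast}
If the block $(\Gamma,U,S)$ is not slow, then a finite index subgroup of
$\Gamma$ maps onto $\Z$.
\end{lem}

\begin{lem}\label{lem:fiber}
Let $(\Gamma,U,S)$ be a block, and let $\pi:\Gamma\to\Z^k$ be its maximal free
abelian quotient. Assume $k\geq1$. Then $\ker\pi$ is the group of a block, and
in particular it is finitely generated. Moreover, the automorphism of $\Z^k$
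induced by $\Phi$ has spectral radius at least $\lambda$.
\end{lem}

Together with an entropy bound, these lemmas give the main result.

\begin{thm}\label{thm:main}
Let $f$ be an Anosov diffeomorphism with global product structure.
\begin{enumerate}[a)]
\item If $\Pi'<\Pi$ has finite index and is invariant under $\Phi^j$,
$j\geq1$, then $\Phi^j$ has no eigenvalue of modulus one on $H_1(\Pi',\C)$.
\item There is a finitely generated characteristic subgroup $N$ of $\Pi$ with
the following properties:
\begin{enumerate}[(i)]
\item $\Pi/N$ is virtually nilpotent;
\item no finite index subgroup of $N$ has an unbounded quasimorphism or a
linear representation with infinite image;
\item for each $g\in N$, the word length of $\Phi^n(g)$ in $N$ is at most
$e^{o(|n|)}$.
\end{enumerate}
\item If $N$ is finite, then $f$ is topologically conjugate to a hyperbolic
infranilmanifold automorphism.
\end{enumerate}
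\end{thm}

Automorphisms of infranilmanifolds are allowed to be affine. Conclusion c)
holds for the original map, not only for the iterate. For manifolds with
virtually polycyclic fundamental group, whose universal cover has finite
dimensional rational homology, Hirsch \cite{Hi} excluded roots of unity on the
first homology without assuming global product structure.

\begin{cor}\label{cor:class}
Let $f$ be an Anosov diffeomorphism of $M$ with global product structure.
Assume that there is a series
$\pi_1(M)=G_0\rhd G_1\rhd\dots\rhd G_\ell=\{1\}$ in which each quotient
$G_i/G_{i+1}$ is acylindrically hyperbolic, locally indicable, virtually
solvable or linear. Then $f$ is topologically conjugate to a hyperbolic
infranilmanifold automorphism.
\end{cor}
\begin{proof}
Suppose that $N$ is infinite. Let $i$ be the first index such that $N\cap G_i$
has infinite image $P$ in $G_i/G_{i+1}$. Then $N\cap G_i$ has finite index in
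$N$, and $P$ is an infinite finitely generated normal subgroup of
$G_i/G_{i+1}$. In the acylindrically hyperbolic case $P$ is acylindrically
hyperbolic \cite{Os}, so it has an unbounded quasimorphism \cite{BF,Os}. In
the locally indicable and virtually solvable cases, a finite index subgroup of
$P$ maps onto $\Z$. In the last case $P$ is an infinite linear group. Each
conclusion contradicts (ii).
\end{proof}

We next consider suspension flows. Let $\tau$ be a H\"older function on $M$.
For nearby points $p,q$, let $r$ be the local intersection of the unstable
leaf of $p$ with the stable leaf of $q$, and set
\[
\Theta(p,q)=\sum_{n\geq1}\bigl(\tau(f^{-n}r)-\tau(f^{-n}p)\bigr)
+\sum_{n\geq0}\bigl(\tau(f^{n}r)-\tau(f^{n}q)\bigr).
\]
The strong foliations of the suspension with roof $\tau$ are jointly
integrable when $\Theta(p,q)+\Theta(q,q')=\Theta(p,q')$ for all nearby
$p,q,q'$. The next statement answers the question of Plante \cite{Pl} for
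suspensions of our maps.

\begin{cor}\label{cor:plante}
If $f$ has global product structure and the strong foliations of the
suspension with roof $\tau$ are jointly integrable, then $\tau$ is
cohomologous to a constant.
\end{cor}
\begin{proof}
Here $F$ denotes a lift of $f$ itself. The local cocycle $\Theta$ has a
continuous primitive $\theta$ on $\tM$, and $\theta(gp)=\theta(p)+\chi(g)$ for
a homomorphism $\chi:\Pi\to\R$. Since
$\Theta(fp,fq)=\Theta(p,q)+\tau(q)-\tau(p)$, the function
$\theta\circ F-\theta-\tau$ is constant. Hence $\chi$ is an invariant class,
and $\chi=0$ by Theorem \ref{thm:main} a). So $\theta$ descends to $M$.
\end{proof}

\begin{rem}
We do not know whether $N$ is always trivial. This is the only step missing
for a classification under global product structure alone. The proof shows
that it would suffice to exclude slow blocks with an infinite group.
\end{rem}

The letter $C$ denotes constants whose value may change from line to line.

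\section{Elementary properties of blocks}\label{sec:blocks}

For $z\in Z$, let $d_z$ be the distance on $X$ given by the intrinsic metric
of the leaf $X\times\{z\}$. It is complete and defines the topology of $X$.
The function $(x,x',z)\mapsto d_z(x,x')$ is continuous, because compact pieces
of leaves vary continuously in the $C^1$ topology and the intersections of
leaves are transverse and unique. For $g\in\Pi$,
\begin{equation}\label{eq:dz}
d_{gz}(gx,gx')=d_z(x,x'),\qquad
\lambda\, d_z(x,x')\leq d_{Fz}(Fx,Fx')\leq\Lambda\, d_z(x,x').
\end{equation}
Balls of a fixed radius in unstable leaves have volume bounded above and
below, and $F$ multiplies unstable volumes by at most $\Lambda^u$. An unstable
ball of radius $\lambda^n$ lies in the image of a unit ball by $F^n$. Hence,
for each $\delta>0$,
\begin{equation}\label{eq:poly}
\text{a $\delta$-separated subset of a $d_z$-ball of radius $R\geq1$ has at
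most $C_\delta R^{C}$ points.}
\end{equation}
All the statements about $U$ have counterparts for $S$, obtained by replacing
$F$ with $F^{-1}$.

Fix a block. The function $D$ is a $\Gamma$-invariant pseudo-metric on $Y$. It
is bounded on pairs at bounded Riemannian distance. Since $F^{\pm1}K$ is
compact, $\gamma(F^{\pm1}p)$ is the product of $\Phi^{\pm1}(\gamma(p))$ and an
element of a fixed finite set. Consequently
\begin{equation}\label{eq:DF}
D(F^{\pm1}p,F^{\pm1}q)\leq C\bigl(D(p,q)+1\bigr).
\end{equation}
The sequence $D^u_n$ is nondecreasing by \eqref{eq:dz}, and
$D^u_{n+1}\leq C(D^u_n+1)$ by \eqref{eq:DF}.

\begin{lem}\label{lem:min}
Every $\Gamma$-orbit in $U$ is dense.
\end{lem}
\begin{proof}
Let $x,x'\in U$ and $n\geq0$. Put $g=\gamma(F^n(x,z_0))$,
$g'=\gamma(F^n(x',z_0))$ and $y=g'g^{-1}F^nx$. The image of the triple
$(y,F^nx',z_0)$ by $g'^{-1}$ lies in a compact set independent of $n$. So
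$d_{z_0}(y,F^nx')\leq C$. The point $F^{-n}y=\Phi^{-n}(g'g^{-1})x$ is then
within $d_{z_0}$-distance $C\lambda^{-n}$ of $x'$.
\end{proof}

\section{Functions with sublinear growth along leaves}\label{sec:slow}

In this section we prove Lemma \ref{lem:rigid}.

Let $\cF$ be a nonempty family of functions $b:\Gamma\to\R$. We call it
\emph{admissible} if
\begin{itemize}
\item it is invariant under left translations and under addition of constants;
\item $|b(g)-b(h)|\leq C|g^{-1}h|$, uniformly in $b\in\cF$;
\item $\{b\in\cF:b(1)=0\}$ is compact for pointwise convergence.
\end{itemize}
We call it \emph{sublinear} if $|b(\gamma(p))-b(\gamma(q))|\leq o(t)$ as
$t\to\infty$, uniformly over $b\in\cF$ and over $p,q\in Y$ at distance at most
$t$ in a common stable or unstable leaf. In a slow block such pairs satisfy
$D(p,q)\leq t^{o(1)}$, so every admissible family is sublinear.

\begin{lem}\label{lem:leaf}
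If $\cF$ is admissible and sublinear, there are $b\in\cF$ and $z\in S$ such
that $b\circ\gamma$ is bounded above on $U\times\{z\}$.
\end{lem}
\begin{proof}
For each $R$ there are $b_R\in\cF$ and $(x_R,z_R)\in Y$ such that
\begin{equation}\label{eq:max}
b_R(\gamma(x',z_R))\leq b_R(\gamma(x_R,z_R))+1
\quad\text{whenever } x'\in U,\ d_{z_R}(x_R,x')\leq R.
\end{equation}
Otherwise, $n$ successive steps of length at most $R$ in one leaf would
increase a function $b\circ\gamma$ by $n$, against sublinearity.

After translating and adding a constant, we may assume $\gamma(x_R,z_R)=1$ and
$b_R(1)=0$. Along a sequence $R\to\infty$ we have $b_R\to b\in\cF$ and
$(x_R,z_R)\to(x,z)\in K$. Let $x'\in U$. For large $R$, the inequality
\eqref{eq:max} applies to $x'$, and the points $(x',z_R)$ and $(x',z)$ are at
Riemannian distance at most $1$. Thus $b_R(\gamma(x',z))\leq C$, with $C$
independent of $x'$. This bound passes to the limit.
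\end{proof}

\begin{lem}\label{lem:local}
Let $\sigma:\Gamma\to\GL(V)$ be a representation over a local field. Assume
that $\log\|\sigma(\gamma(p)^{-1}\gamma(q))\|\leq o(t)$ for $p,q\in Y$ at
distance at most $t$ in a common stable or unstable leaf. Then all the
eigenvalues of all the $\sigma(g)$ have absolute value one.
\end{lem}
\begin{proof}
The assumption passes to subquotients and to the dual representation. We may
thus assume that $V$ is irreducible. The functions
$g\mapsto\log\|\sigma(g)^{-1}v\|+c$, with $v\neq0$ and $c\in\R$, form an
admissible sublinear family. Apply Lemma \ref{lem:leaf} to this family, and
its stable version to the dual one. We obtain $(x,z)\in Y$ and nonzero
$v\in V$, $w\in V^*$ such that
\[
\|\sigma(\gamma(p))^{-1}v\|\leq C\ \text{ on }U\times\{z\},\qquad
\|w\circ\sigma(\gamma(p))\|\leq C\ \text{ on }\{x\}\times S.
\]
Let $g\in\Gamma$ and $p=(x,gz)$. The second bound holds at $p$, and the first
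one holds at $g^{-1}p$. Therefore
\[
|w(\sigma(g)v)|\leq
\|w\circ\sigma(\gamma(p))\|\;\|\sigma(\gamma(p))^{-1}\sigma(g)v\|\leq C^2 .
\]
The orbits of $v$ and $w$ span $V$ and $V^*$. Hence all the matrix
coefficients of $\sigma$ are bounded, which proves the lemma.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:rigid}]
a) Let $\chi:\Gamma\to\C$ be a homomorphism with $\chi\circ\Phi=\mu\chi$ and
$|\mu|=1$. Then $\chi(\gamma(Fp))-\mu\chi(\gamma(p))$ is bounded. So
$|\chi(\gamma(p))-\chi(\gamma(q))|\leq Cn$ when $p,q$ are at distance at most
$\lambda^n$ in a leaf, $n\geq1$. Lemma \ref{lem:local}, applied to
$e^{\operatorname{Re}\chi}$ and $e^{\operatorname{Im}\chi}$, gives $\chi=0$.

b) Write $\sigma\circ\Phi=A\sigma A^{-1}$. By induction on $n$,
\[
\sigma(\gamma(F^np))=A^n\sigma(\gamma(p))\,
\bigl(A^{-1}\sigma(s_1)\bigr)\cdots\bigl(A^{-1}\sigma(s_n)\bigr),
\]
where the $s_i$ belong to a fixed finite set. The factor $A^n$ cancels in
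$\sigma(\gamma(F^np)^{-1}\gamma(F^nq))$, and the same holds for negative
iterates.

Let $\zeta$ be an eigenvalue of some $\sigma(g)$. The entries of
$\sigma(\Gamma)$ and of $A$, together with $\zeta$, generate a finitely
generated field. If $\zeta$ is not a root of unity, this field embeds in a
local field in such a way that $|\zeta|\neq1$ \cite[Lemma 4.1]{Ti}. For this
embedding, the formula above gives the assumption of Lemma \ref{lem:local},
with a bound $O(\log t)$. This is a contradiction.

So all the eigenvalues are roots of unity. They have bounded degree over a
finitely generated field, hence there are finitely many of them. On each
irreducible subquotient over the algebraic closure, the trace takes finitely
many values, and the image spans the matrix algebra by Burnside's theorem.
This image is therefore finite. Thus a finite index subgroup of
$\sigma(\Gamma)$ is unipotent, and in particular nilpotent.

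c) Every finite index subgroup contains a characteristic one of finite index.
It is therefore enough to treat $\Gamma$ itself.

Let $q$ be a quasimorphism, with $|q(gh)-q(g)-q(h)|\leq\delta$. The functions
$b$ satisfying $|b(h)-b(g)-q(g^{-1}h)|\leq\delta$ for all $g,h$ form an
admissible family. Each of them differs from $q$ by a bounded function. Lemma
\ref{lem:leaf}, and its stable version for $-q$, give $(x,z)\in Y$ such that
$q\circ\gamma$ is bounded above on $U\times\{z\}$ and bounded below on
$\{x\}\times S$. For $g\in\Gamma$ and $p=(x,gz)$,
\[
q(g)\geq q(\gamma(p))-q(\gamma(g^{-1}p))-\delta\geq-C .
\]
Since $q(g)+q(g^{-1})$ is bounded, $q$ is bounded.

In a slow block, every representation over a local field satisfies the
assumption of Lemma \ref{lem:local}. The proof of b) then shows that every
linear image of $\Gamma$ is virtually nilpotent. If such an image were
infinite, a finite index subgroup of $\Gamma$ would map onto $\Z$. This would
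be an unbounded quasimorphism, which we have just excluded.
\end{proof}

\section{Compactness}\label{sec:comp}

In this section we prove Lemma \ref{lem:fast}. Exchanging $F$ and $F^{-1}$ if
necessary, we may assume that $a^{-n}D^u_n$ is unbounded for some $a>1$.

For a pseudo-metric $\rho$ on $U$ and $k\in\Z$, we write
$\rho\circ F^k$ for $(x,x')\mapsto\rho(F^kx,F^kx')$, and we set
\[
\|\rho\|=\sup\{\rho(x,x')\;:\;z\in S,\ d_z(x,x')\leq1\}.
\]

\subsection{An invariant pseudo-metric}

\begin{lem}\label{lem:metric}
There are $A>1$ and a $\Gamma$-invariant pseudo-metric $\rho$ on $U$ with
\begin{equation}\label{eq:R}
\|\rho\|=1,\qquad a\rho\leq\rho\circ F\leq A\rho .
\end{equation}
\end{lem}
\begin{proof}
There is a sequence $n_j\to\infty$ such that
\begin{equation}\label{eq:record}
0<D^u_{n_j},\qquad D^u_{n_j-k}\leq a^{-k}D^u_{n_j}\quad\text{for }0\leq k\leq n_j .
\end{equation}
Indeed, take the times at which $a^{-n}D^u_n$ reaches a new maximum. Taking
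limits along a fixed nonprincipal ultrafilter, put
\[
\rho_0(x,x')=\lim_j D\bigl(F^{n_j}(x,z),F^{n_j}(x',z')\bigr)/D^u_{n_j}.
\]
Forward iterates of two points of a stable leaf stay at bounded distance, and
$D^u_{n_j}\to\infty$. So the limit does not depend on $z,z'\in S$. It follows
that $\rho_0$ is $\Gamma$-invariant. It is finite by \eqref{eq:DF}, which also
gives $\rho_0\circ F\leq C\rho_0$. By \eqref{eq:record},
$\|\rho_0\circ F^{-k}\|\leq a^{-k}$ for $k\geq0$.

Let us check that $\rho_0\neq0$. Choose $(x_j,z_j)\in K$ and $x_j'\in U$ with
$d_{z_j}(x_j,x_j')\leq1$ and
$D(F^{n_j}(x_j,z_j),F^{n_j}(x_j',z_j))\geq D^u_{n_j}/2$. Let $x,x',z$ be the
limits of these sequences. If $d_{z_j}(x_j,x)\leq\Lambda^{-k}$ and
$k\leq n_j$, then
\[
D\bigl(F^{n_j}(x_j,z_j),F^{n_j}(x,z_j)\bigr)\leq D^u_{n_j-k}
\leq a^{-k}D^u_{n_j}.
\]
The same holds for $x'$. Replacing $z_j$ by $z$ changes these quantities by a
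bounded amount. Hence $\rho_0(x,x')\geq1/2$.

Finally let $\rho=\sup_{k\geq0}a^k\rho_0\circ F^{-k}$. Then
$1/2\leq\|\rho\|\leq1$ and $\rho\circ F=\max(\rho_0\circ F,a\rho)$. It
remains to normalize.
\end{proof}

Let $\cR$ be the set of $\Gamma$-invariant pseudo-metrics on $U$ satisfying
\eqref{eq:R}. For $\rho\in\cR$, $z\in S$ and $k\geq0$, we have
$\rho(x,x')\leq a^{-k}$ when $d_z(x,x')\leq\Lambda^{-k}$, and
$\rho(x,x')\leq A^k$ when $d_z(x,x')\leq\lambda^k$. Moreover $\|\rho\|$ is a
supremum over a compact set of pairs, by invariance. By the Arzel\`a--Ascoli
theorem, $\cR$ is compact for locally uniform convergence.

\subsection{A proper pseudo-metric}

\begin{lem}\label{lem:proper}
Some $\rho\in\cR$ has totally bounded balls.
\end{lem}
\begin{proof}
Assume the contrary, and let $\rho\in\cR$. A power of $F^{-1}$ sends any given
ball into the ball of radius $1/2$ around $x_0$, and $F$ is Lipschitz. So the
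latter ball is not totally bounded. It contains infinitely many points at
mutual distances larger than some $\ve>0$. Choose an integer $m\geq1$ with
\begin{equation}\label{eq:m}
a^{-m}/(1-a^{-1})\leq\ve/4 .
\end{equation}
Translating finitely many of these points with the help of Lemma
\ref{lem:min}, we obtain the following property for each $(x,z)\in Y$ and some
$R$:
\begin{equation}\label{eq:branch}
\begin{gathered}
\text{there are at least $\Lambda^{2um}$ points $y\in U$, at mutual
$\rho$-distances $>\ve$,}\\
\text{with $\rho(x,y)<1$ and $d_z(x,y)<R$.}
\end{gathered}
\end{equation}
This property is open in $(\rho,x,z)$ and invariant under $\Gamma$. We use
first the compactness of $K$, and then that of $\cR$. We find a single $R$
such that each $\rho\in\cR$ has a pair $(\ve,m)$ satisfying \eqref{eq:m}, for
which \eqref{eq:branch} holds at all points of $Y$.

Now fix $\rho\in\cR$ and put $c_k=\|\rho\circ F^{-k}\|$. Then
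$0<c_{k+1}\leq c_k/a$, and $\rho_k:=c_k^{-1}\rho\circ F^{-k}$ belongs to
$\cR$. Let $k_0=0$ and $k_{i+1}=k_i+m_i$, where $(\ve_i,m_i)$ is the pair
associated with $\rho_{k_i}$.

We build a tree of points of $U$ with root $x_0$. If $x$ has generation $i$,
its children are the images by $F^{-k_i}$ of the points given by
\eqref{eq:branch} for $(\rho_{k_i},F^{k_i}x,z_0)$. They are at mutual
$\rho$-distances larger than $\ve_ic_{k_i}$, and they satisfy
\[
\rho(x,y)<c_{k_i},\qquad d_{z_0}(x,y)<R\lambda^{-k_i}.
\]
By \eqref{eq:m}, all the descendants of such a child stay within
$\rho$-distance $\sum_{j>i}c_{k_j}\leq\ve_ic_{k_i}/4$ of it. Hence generation
$n$ consists of at least $\Lambda^{2uk_n}$ points, at mutual $\rho$-distances
at least $2c_{k_n}$, all lying in a fixed $d_{z_0}$-ball. By the definition of
$c_{k_n}$, their images by $F^{k_n}$ are $1$-separated for $d_{z_0}$. But the
$1$-neighborhood of the image of that ball has volume at most
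$C\Lambda^{uk_n}$. This is a contradiction for large $n$.
\end{proof}

\subsection{Proof of Lemma \ref{lem:fast}}
Take $\rho$ as in Lemma \ref{lem:proper}, and let $\widehat U$ be the
completion of the associated metric space. It is proper and connected. It is
unbounded by \eqref{eq:R}, and $F$ induces a bi-Lipschitz homeomorphism of it.

Let $G$ be the closure of the image of $\Gamma$ in the isometry group of
$\widehat U$. It is a second countable locally compact group, acting properly.
Its orbits are closed, and they are dense by Lemma \ref{lem:min}. So $G$ acts
transitively with compact stabilizers. Since $\widehat U$ is connected and
unbounded, $G/G^0$ is compact and $G$ is not.

By the Gleason--Yamabe theorem \cite{MZ}, $G$ has a largest compact normal
subgroup, and the quotient $H$ is a Lie group with finitely many components.
The group $H$ is not compact, so $H^0\neq\{1\}$. The image of $\Gamma$ is
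dense in $H$. Conjugation by $F$ is a continuous automorphism of $G$
compatible with $\Phi$, and it descends to $H$.

Let $\mathfrak s$ be the quotient of the Lie algebra of $H$ by its radical.
The adjoint representation of $\Gamma$ on $\mathfrak s$ satisfies the
assumption of Lemma \ref{lem:rigid} b). Its image is therefore virtually
nilpotent. The closure of this image contains all the inner automorphisms of
the semisimple algebra $\mathfrak s$, so $\mathfrak s=0$. Thus $H^0$ is
solvable, and it has a nontrivial connected abelian Lie quotient. The preimage
of $H^0$ has finite index in $\Gamma$, and it has dense image in this
quotient. So it has an infinite finitely generated abelian quotient. \qed

\section{Connectedness of the fibers}\label{sec:fiber}

In this section we prove Lemma \ref{lem:fiber}. Let $L$ be the automorphism of
$\Z^k$ induced by $\Phi$. It is hyperbolic by Lemma \ref{lem:rigid} a). Write
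$\R^k=E^u\oplus E^s$. Both spaces are nonzero, since $|\det L|=1$. We give
$\R^k$ a Euclidean norm.

\subsection{The torus factor}
There is a continuous map $h:Y\to\R^k$ such that
\[
h(gp)=h(p)+\pi(g),\qquad h\circ F=Lh .
\]
This is the construction of Franks \cite{Fr}. A partition of unity gives a
continuous map $h_0$ with the first property. The map $h_0\circ F-Lh_0$ is
$\Gamma$-invariant, hence bounded, and one corrects $h_0$ by two geometric
series.

If $p,q\in Y$ lie on the same stable leaf, then $L^n(h(p)-h(q))$ is bounded
for $n\geq0$. A similar statement holds for unstable leaves. Therefore
$h(x,z)=h^u(x)+h^s(z)$, with $h^u:U\to E^u$ and $h^s:S\to E^s$. Put
\[
\Gamma'=\ker\pi,\qquad U'=\{h^u=0\},\qquad S'=\{h^s=0\}.
\]
The sets $U'$ and $S'$ are closed and invariant under $\Gamma'$ and
$F^{\pm1}$, and $h(o)=0$. Since $h(K)$ is bounded, $\Gamma'$ acts cocompactly
on the preimage by $h$ of any compact set. To see that $(\Gamma',U',S')$ is a
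block, it remains, by symmetry, to prove that $U'$ is connected and locally
path connected.

\begin{lem}\label{lem:move}
There is $R$ with the following property. If $(x,z)\in Y$ and $v\in E^u$ has
norm at most $10$, there is $x'\in U$ with $d_z(x,x')<R$ and
$|h^u(x')-h^u(x)-v|<1$.
\end{lem}
\begin{proof}
The projection of $\Z^k$ to $E^u$ is a subgroup which spans $E^u$ and is
invariant under the contraction $L^{-1}$. It is therefore dense. For given
$(x,z,v)$, we can thus take $x'$ in the orbit of $x$. The conditions are open
and invariant, so $R$ is uniform by compactness.
\end{proof}

Iterating this lemma, we find $x_n\in U$ with $d_{z_0}(x_0,x_n)\leq\lambda^n$
and $|h^u(x_n)|\geq\lambda^n/C$ for large $n$. The points $F^{-n}x_n$ stay in
a compact set, so $\|L^n\|\geq\lambda^n/C$. This proves the assertion on the
spectral radius.

\subsection{Half spaces}

\begin{lem}\label{lem:half}
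Let $\chi$ be a nonzero linear form on $E^u$, and let $\vf=\chi\circ h^u$.
Then $\{\vf>t\}$ is path connected for every $t\in\R$.
\end{lem}
\begin{proof}
The components of the sets $\{\vf>t\}$ are open and path connected, and
$\Gamma$ permutes them. We first show that $\vf$ is unbounded on each of them.
Suppose that it has oscillation at most $B$ on a component $V$. The function
$\vf$ is unbounded above on $U$, so there is a path along which it increases
by more than $B$. After removing an initial part, we may assume that $\vf$
attains its minimum on this path at the starting point. By Lemma
\ref{lem:min}, this point lies in a translate of $V$. The whole path then lies
in that translate, which is impossible.

Suppose now that some set $\{\vf>t\}$ has two components. Choose points
$y_1,y_2$ in them with $\vf(y_i)>t+1$. Choose also a connected open set
$O\subset U$ containing $y_1$ and $y_2$, on which $|\vf-t|$ is bounded by some
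$B$.

A \emph{fork} at $x\in U$ is a number $s>\vf(x)$ together with points
$x_1,x_2\in U$ such that
\begin{itemize}
\item $\vf(x_i)>s+1$, and $x_1,x_2$ lie in different components of
$\{\vf>s\}$;
\item $x_1$ and $x_2$ lie in the component $V_x$ of $\{\vf>\vf(x)-1\}$ which
contains $x$.
\end{itemize}
Every $x$ has a fork. Indeed, take $x'\in V_x$ with $\vf(x')>\vf(x)+2B$, and
$g\in\Gamma$ with $x'\in gO$. Then $gO\subset V_x$, and we can take
$x_i=gy_i$ and $s=t+(\vf\circ g-\vf)$. A fork at $x$ is also a fork at all
nearby points. By compactness, there is $R_0$ such that each $(x,z)\in Y$ has
a fork with $d_z(x,x_i)<R_0$.

Starting from $x_0$ and taking successive forks with $z=z_0$, we get a binary
tree. Its generation $n$ lies in the $d_{z_0}$-ball of radius $nR_0$ around
$x_0$. For a fork $(s,x_1,x_2)$ of this tree, all the descendants of $x_i$ lie
in $V_{x_i}$, which is contained in the component of $x_i$ in $\{\vf>s\}$.
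They also satisfy $\vf>s+1$. So any two points of generation $n$ lie in
different components of some set $\{\vf>s\}$, and both have $\vf>s+1$.

By local connectedness and compactness, there is $\delta>0$ such that any two
points of $U$ with $d_{z_0}(y,y')<\delta$ are joined by a path on which
$|\vf-\vf(y)|<1$. The $2^n$ points of generation $n$ are thus
$\delta$-separated. This contradicts \eqref{eq:poly}.
\end{proof}

\subsection{Pushing paths towards the fiber}

\begin{lem}\label{lem:push}
There is $r_0$ such that any two points of $U'$ are joined by a path in $U$
on which $|h^u|\leq r_0$.
\end{lem}
\begin{proof}
Let $R$ be given by Lemma \ref{lem:move}. By Lemma \ref{lem:half} and
compactness, there is $B$ with the following property. Let $z\in S$, let
$y,y'\in U$ with $d_z(y,y')\leq2R+1$, and let $e\in E^u$ be a unit vector.
Then $y$ and $y'$ are joined by a path in $U$ on which
\begin{equation}\label{eq:path}
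\langle e,h^u\rangle<\max\bigl(\langle e,h^u(y)\rangle,
\langle e,h^u(y')\rangle\bigr)+1,\qquad |h^u-h^u(y)|<B-11 .
\end{equation}

Consider a path with endpoints in $U'$, and let $r$ be the maximum of $|h^u|$
on it. It is enough to show that, if $r$ is larger than a constant depending
only on $B$, the endpoints are joined by a path on which $|h^u|\leq r-1$.

Subdivide the path by points $x_i$ with $d_{z_0}(x_i,x_{i+1})\leq1$ and
$|h^u(x_i)-h^u(x_{i+1})|\leq1$. Write $h^u(x_i)=t_ie_i$ with $t_i\geq0$ and
$|e_i|=1$. If $t_i<20$, put $y_i=x_i$. Otherwise, use Lemma \ref{lem:move}
with $v=-10e_i$ to get a point $y_i$, which satisfies $|h^u(y_i)|\leq t_i-9$.
Join $y_i$ to $y_{i+1}$ by a path satisfying \eqref{eq:path} with $e=e_i$. On
this path $|h^u-t_ie_i|<B$.

If $t_i\leq r-B-1$, this gives $|h^u|\leq r-1$. Otherwise, for $r$ large, both
$t_i$ and $t_{i+1}$ exceed $20$, and $t_i>B$. Then
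$0<\langle e_i,h^u\rangle\leq r-8$ on the path, and the component of $h^u$
orthogonal to $e_i$ has norm at most $B$. So
$|h^u|^2\leq(r-8)^2+B^2\leq(r-1)^2$ when $r$ is large.
\end{proof}

\subsection{End of the proof of Lemma \ref{lem:fiber}}
The group $\Gamma'$ acts cocompactly on $\{|h^u|\leq r_0\}\times S'$. Hence
each point of $\{|h^u|\leq r_0\}$ is at bounded $d_z$-distance from $U'$,
uniformly in $z\in S'$. By Lemma \ref{lem:push}, there is $\ell$ such that,
for each $z\in S'$, any two points of $U'$ are joined by a finite chain in
$U'$ whose steps have $d_z$-length less than $\ell$. The group $\Gamma'$ also
acts cocompactly on $U'\times S'$. So there is $J$ such that $J$ steps suffice
whenever the two points are at distance at most $\Lambda\ell$.

Fix $z\in S'$. Say that $x,x'\in U'$ are \emph{$n$-close} if
$d_{F^nz}(F^nx,F^nx')\leq\ell$. By \eqref{eq:dz} and the previous paragraph,
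two $n$-close points are joined by a chain of $J$ steps, each between
$(n+1)$-close points. Moreover, $n$-close points are at $d_z$-distance at most
$\ell\lambda^{-n}$. Repeated subdivision therefore converges uniformly to a
continuous path in the closed set $U'$. Thus two $n$-close points are joined
by a path in $U'$ of $d_z$-diameter at most $C\lambda^{-n}$. Points at
distance at most $\ell\Lambda^{-n}$ are $n$-close. Hence $U'$ is path
connected and locally path connected. \qed

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

\subsection{The first homology}
Let $\Pi''<\Pi'$ be characteristic and of finite index in $\Pi$. Restriction
embeds $H^1(\Pi',\C)$ in $H^1(\Pi'',\C)$. Lemma \ref{lem:rigid} a), applied to
the block $(\Pi'',X,Z)$, proves a).

\subsection{The induction}
Start with the block $(\Pi,X,Z)$, and put $\Gamma_0=\Pi$. Suppose that
$\Gamma_i$ is the group of a block which is not slow. By Lemma \ref{lem:fast},
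it has a characteristic subgroup $\Gamma_i'$ of finite index whose maximal
free abelian quotient $\Z^{k_i}$ is nontrivial. Let $\Gamma_{i+1}$ be the
kernel of $\Gamma_i'\to\Z^{k_i}$. By Lemma \ref{lem:fiber}, it is the group of
a block. The automorphism $L_i$ induced on $\Z^{k_i}$ is hyperbolic, with
spectral radius at least $\lambda$. All these subgroups are characteristic in
$\Pi$.

\begin{lem}\label{lem:stop}
If $\Gamma_m$ is defined, then $Q=\Pi/\Gamma_m$ is virtually nilpotent, and
$m\log\lambda\leq h_{\mathrm{top}}(f)$.
\end{lem}
\begin{proof}
The groups $Q$ and $Q\rtimes_\Phi\Z$ are virtually polycyclic. By a theorem of
Mal'cev (see \cite{Se}), the latter has a finite index subgroup $P$ such that
$[P,P]$ is nilpotent. The group $P\cap Q$ has finite index in $Q$, and a power
of $\Phi$ acts trivially on its abelian quotient $(P\cap Q)/[P,P]$. This
quotient is finite by a). So $Q$ is virtually nilpotent.

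Let $\Delta$ be a torsion-free nilpotent characteristic subgroup of finite
index in $Q$. It is a lattice in a simply connected nilpotent Lie group $G$,
and $\Phi$ extends to an automorphism $\alpha$ of $G$. The subgroups
$\Delta\cap(\Gamma_i/\Gamma_m)$ give an invariant filtration of the Lie
algebra. On the successive quotients, $\alpha$ acts as $L_0,\dots,L_{m-1}$.
Hence $\alpha$ is a hyperbolic automorphism of $\Delta\backslash G$, with
entropy at least $m\log\lambda$.

Let $M'$ be the finite cover of $M$ associated with the preimage of $\Delta$.
By a theorem of Franks \cite{Fr}, the homomorphism $\pi_1(M')\to\Delta$, which
intertwines $\Phi$ and $\alpha$, is induced by a continuous map
$h:M'\to\Delta\backslash G$ intertwining the dynamics and preserving base
points. Let $\tilde h:\tM\to G$ be its lift with $\tilde h(o)=1$. It sends
stable and unstable leaves into left cosets of the stable and unstable
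subgroups $G^s$ and $G^u$.

If $g\in\pi_1(M')$ has image $\delta\in\Delta$, the point $(gx_0,z_0)$ lies on
the unstable leaf of $o$ and on the stable leaf of $go$. Its image by
$\tilde h$ is the unique point of $G^u\cap\delta G^s$. So $h(M')$ contains all
the homoclinic points of the base point. These points are dense, hence $h$ is
onto. The entropy of $\alpha$ is therefore at most that of $f$.
\end{proof}

By Lemma \ref{lem:stop}, the construction reaches a slow block after finitely
many steps. Let $N$ be its group. It is finitely generated and characteristic,
and (i) holds. Property (ii) is Lemma \ref{lem:rigid} c).

For (iii), let $g\in N$ and $p=(gx_0,z_0)$. Choose $k$ such that
$d_{z_0}(x_0,gx_0)\leq\lambda^k$. Since $\Phi^n(g)o=F^n(go)$, we have for
$n\geq0$
\[
|\Phi^n(g)|\leq D(o,F^np)+D(F^np,F^n(go))+C\leq D^u_{n+k}+C_g .
\]
Negative $n$ are treated in the same way, using $(x_0,gz_0)$. This proves b).

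\subsection{The conjugacy}
The manifold $\tM=X\times Z$ is contractible, so $\Pi$ is torsion-free. If $N$
is finite, it is therefore trivial, and $\Pi$ is virtually nilpotent. The main
theorem of \cite{Nk} states that a connected, locally connected Smale space,
whose local product structure lifts to a global direct product on a cover with
virtually nilpotent deck group, is topologically conjugate to a hyperbolic
infranilmanifold automorphism. It applies to the original diffeomorphism, and
gives c). \qed

\end{document}
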